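\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{A square-root law for the orders of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the integers that occur as the number of automorphisms of a group, finite or infinite. For groups without a direct factor of prime order, we prove that $X^{1/2+o(1)}$ integers up to $X$ occur. The same estimate holds for the orders of finite complete groups. For unrestricted groups, we deduce that the count has the same order of magnitude as the number of values of Euler's function, and exceeds that number by a constant factor. In particular, for almost every $n$, no group whatsoever has exactly $n$ automorphisms. The proofs use a normal form for groups with finitely many automorphisms, the orders of the finite simple groups, and Ford's theorems on totients.
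\end{abstract}

\section{Introduction}

The automorphisms of a group $G$ form a group $\Aut G$, which may be finite even when $G$ is infinite. We call a positive integer $n$ an \emph{automorphism number} if $|\Aut G|=n$ for some group $G$. The cyclic group $C_m$ has $\varphi(m)$ automorphisms, so every value of Euler's function, or \emph{totient}, is an automorphism number.

It is an old problem to decide which finite groups, and which orders, occur in this way. Ledermann and Neumann~\cite{LN} proved that each $n$ arises from only finitely many finite groups; see~\cite{Sambale} for a short proof and the history. MacHale and Sheehy~\cite{MS} listed the finite groups with fewer than $48$ automorphisms. Flannery and MacHale~\cite{FM} studied families of groups that are rarely automorphism groups, and Hegarty and MacHale~\cite{HM} showed that $3^7$ is the least odd value greater than $1$ taken by a finite group. Infinite groups with finitely many automorphisms were studied by Alperin~\cite{Alperin}, Hallett and Hirsch~\cite{HH} and Robinson~\cite{Robinson}, among others.

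These results concern individual values or special families. For cyclic groups the counting problem is also solved. Pillai~\cite{Pillai} showed that the totients have density zero, Erd\H os~\cite{Erdos} found the correct power of the logarithm, and Ford~\cite{Ford} determined the order of magnitude. We know of no published count for general groups.

For $\cS\subseteq\N$, write $\cS(X)=|\cS\cap[1,X]|$. Let $\cA$ be the set of automorphism numbers, $\cA_{\rm fin}$ the subset arising from finite groups, and $\cV$ the set of totients. The groups $C_p$ already give $\cA(X)\gg X/\log X$. Our main result shows that once direct factors of this kind are removed, the count drops to about $\sqrt X$.

We call a group $G$ \emph{reduced} if $\Aut G$ is finite and the order of every direct factor of $G$ of prime order divides $|\Aut G|$. Put
\[
 \cB=\{|\Aut G| : G\text{ is a reduced group, finite or infinite}\}.
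\]
Recall that a group is \emph{complete} if its centre is trivial and all its automorphisms are inner.

\begin{theorem}\label{thm:main}
We have
\[
 \cB(X)=X^{1/2+o(1)}\qquad\text{as }X\longrightarrow\infty.
\]
The same estimate holds for the automorphism numbers of groups without a direct factor of prime order, for those of groups with trivial centre, and for the orders of finite complete groups.
\end{theorem}

\begin{theorem}\label{thm:all}
There are constants $c_2>c_1>1$ such that, for all large $X$,
\[
 c_1\cV(X)\le\cA_{\rm fin}(X)\le\cA(X)\le c_2\cV(X).
\]
\end{theorem}

Thus a positive proportion of the automorphism numbers are totients, and a positive proportion are not. Allowing infinite groups changes the count by at most a constant factor.

\begin{corollary}\label{cor:density}
For all $n$ outside a set of density zero, no group of order $n$ is the automorphism group of any group. At most $X^{1/2+o(1)}$ of the exceptions up to $X$ are odd.
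\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:all}, since $\cV(X)=o(X)$. By Proposition~\ref{prop:normal} below, every automorphism number has the form $\varphi(m)b$ with $b\in\cB$. If it is odd, then $\varphi(m)=1$, and Theorem~\ref{thm:main} applies.
\end{proof}

The order of $G$ is of little help in these problems. It may be infinite, and even for finite groups the ratio $|\Aut G|/\varphi(|G|)$ can be arbitrarily small~\cite{BW}. We therefore work directly with the prime divisors of $b=|\Aut G|$. For reduced $G$, we single out a divisor $\sigma$ of $b$ which belongs to a set of square-root size. We then show that all prime divisors of $b$ lie in a set of $O(\log^2b)$ primes determined by $\sigma$. Integers composed of so few primes again form a set of at most square-root size, and the two estimates combine without loss in the exponent.

Section~\ref{sec:prelim} collects the group theory that we need. The normal form is proved in Section~\ref{sec:normal}, and the prime divisors of $|\Aut G|$ are described in Section~\ref{sec:primes}. Section~\ref{sec:counting} contains the number-theoretic tools. We prove the two theorems in Section~\ref{sec:main} and close with some open questions in Section~\ref{sec:conclusions}.

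Several of the devices that we use are classical. Power maps on cyclic factors and central automorphisms are the standard sources of automorphisms in this subject~\cite{HA,LN,Robinson,Sambale}. Excluding automorphisms of large prime order by means of cyclotomic units is familiar from the theory of torsion-free abelian groups with finite automorphism group; see~\cite{HH}. The counting uses Rankin's trick and Pratt's bound for chains of primes~\cite{Pratt}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a group for which $A=\Aut G$ is finite. We write $Z$ for its centre and $\bar G=G/Z$. We identify $\bar G$ with the normal subgroup of inner automorphisms in $A$, so $\bar G$ is finite. The letters $p$, $\ell$ and $P$ denote primes.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $N=|\bar G|$, then $g\mapsto g^N$ is a homomorphism $G\to Z$, namely the transfer~\cite[Section 10.1]{Course}.
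\item[(F2)] An abelian group of finite exponent is a direct sum of cyclic groups~\cite[Section 17]{Fuchs}.
\item[(F3)] An abelian group with an element of order $P$ has a direct summand which is a nontrivial cyclic $P$-group or the quasicyclic $P$-group~\cite[Section 27]{Fuchs}.
\item[(F4)] If $C\le Z$ and some homomorphism $G\to C$ restricts to the identity on $C$, then $C$ is a direct factor of $G$. The automorphism group of any direct factor of $G$ embeds in $A$.
\end{enumerate}

\begin{lemma}\label{lem:coprime}
Let $\alpha$ be an automorphism of prime order $P$ of a finite group $K$, where $P\nmid|K|$. Then $P\mid\ell^i-1$ for some prime $\ell$ and some $i\ge1$ with $\ell^i\mid|K|$.
\end{lemma}

\begin{proof}
For each prime $\ell$, the number of Sylow $\ell$-subgroups divides $|K|$, so $\alpha$ leaves one of them invariant. The chosen subgroups generate $K$. Hence $\alpha$ acts nontrivially on one of them, say $L$. Counting orbits gives $|L|\equiv|C_L(\alpha)|\pmod P$, and we take $\ell^i=|L:C_L(\alpha)|$.
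\end{proof}

The classification of the finite simple groups enters only through the next lemma.

\begin{lemma}\label{lem:simple}
The sum $\sum_S|S|^{-s}$, taken over the isomorphism classes of non-abelian finite simple groups, converges for $s>1/3$.
\end{lemma}

\begin{proof}
By the order formulas, a simple group of Lie type over $\F_q$ has order $\gg q^3$, and its rank is $O(\log|S|)$. There are $O(\log y)$ alternating and sporadic groups of order at most $y$. Hence there are $O(y^{1/3}\log y)$ non-abelian simple groups of order at most $y$.
\end{proof}

\section{Split primes and a normal form}\label{sec:normal}

We first remove the direct factors that prevent $G$ from being reduced.

\begin{proposition}\label{prop:normal}
If $\Aut G$ is finite, then $G\cong C_m\times G_1$, where $m$ is squarefree, $G_1$ is reduced, and
\[
 \Aut G\cong\Aut C_m\times\Aut G_1.
\]
In particular, every automorphism number has the form $\varphi(m)b$ with $b\in\cB$.
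\end{proposition}

\begin{proof}
Suppose that $G$ is not reduced. Then $G=C\times H$, where $|C|=\ell$ and $\ell\nmid|A|$. A nontrivial homomorphism $\mu:H\to C$ would give an automorphism $(c,h)\mapsto(c\mu(h),h)$ of order $\ell$. A nontrivial homomorphism $C\to Z(H)$ would give one in the same way. A non-central element of order $\ell$ in $H$ would induce an inner automorphism of order $\ell$. Thus $H$ has neither a quotient nor an element of order $\ell$. All homomorphisms between $C$ and $H$ are therefore trivial, and $\Aut G\cong\Aut C\times\Aut H$.

Now repeat the argument with $H$. The primes removed are distinct, since $H$ has no element of order $\ell$, and each satisfies $\ell-1\mid|A|$. Hence the process terminates.
\end{proof}

\begin{definition}
A prime $\ell$ is \emph{split} in $G$ if $G=C\rtimes H$ for some nontrivial normal cyclic $\ell$-subgroup $C$ and some subgroup $H$. The product may be direct. We write $\Sigma(G)$ for the product of the orders of the non-abelian composition factors of $A$, counted with multiplicity.
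\end{definition}

A split prime $\ell$ contributes a factor $\ell-1$ to $|A|$. For the exponent $1/2$ we need to know that these contributions multiply, and that they do not overlap with $\Sigma(G)$.

\begin{lemma}\label{lem:split}
\textup{(i)} If $m$ is a product of distinct split primes, then $\varphi(m)\Sigma(G)$ divides $|A|$. In particular, only finitely many primes are split.

\noindent\textup{(ii)} If $G$ is reduced, then every split prime divides $|A|$.
\end{lemma}

\begin{proof}
(i) Let $\ell\mid m$, and write $G=C\rtimes H$ accordingly. Power maps commute with all automorphisms of $C$. Hence, for $k$ prime to $\ell$,
\[
 \theta_{\ell,k}:ch\longmapsto c^kh\qquad(c\in C,\ h\in H)
\]
is an automorphism of $G$. It acts trivially on $G/C$.

Let $\Omega$ be the subgroup of order $\ell$ in $C$, and let $V_\ell$ be generated by the images of $\Omega$ under $A$. These are finitely many normal subgroups of order $\ell$, and any two of them commute. Thus $V_\ell$ is a finite elementary abelian $\ell$-group, characteristic in $G$. Taking determinants on the spaces $V_\ell$ gives a homomorphism
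\[
 A\longrightarrow\prod_{\ell\mid m}\F_\ell^{*}.
\]
For $\ell'\mid m$ and $v\in V_{\ell'}$, we have $\theta_{\ell,k}(v)v^{-1}\in C\cap V_{\ell'}$. This intersection is trivial if $\ell'\ne\ell$, and equals $\Omega$ if $\ell'=\ell$. So $\theta_{\ell,k}$ acts trivially on $V_{\ell'}$ for $\ell'\ne\ell$, and has determinant $k$ on $V_\ell$. The homomorphism is therefore surjective. Its kernel has index $\varphi(m)$ and has the same non-abelian composition factors as $A$, which proves (i).

(ii) If $C$ is not central, a generator of $C$ induces a nontrivial inner automorphism of $\ell$-power order. If $|C|>\ell$, then $\theta_{\ell,1+\ell}$ is nontrivial and has $\ell$-power order. In the remaining case $C$ is a direct factor of order $\ell$, and the definition of a reduced group applies.
\end{proof}

\section{The prime divisors of $|\Aut G|$}\label{sec:primes}

We now account for every prime divisor of $|A|$ other than $2$ and $3$. No finiteness assumption on $G$ is needed.

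\begin{proposition}\label{prop:primes}
Let $G$ be reduced, let $b=|\Aut G|$, and let $P\ge5$ be a prime divisor of $b$. Then at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] $P$ is split in $G$.
\item[\rm(ii)] $P\mid\Sigma(G)$.
\item[\rm(iii)] $P^2\mid b$.
\item[\rm(iv)] $P\mid\ell^i-1$ for some prime $\ell$ and some $i\ge1$ with $\ell^i\mid b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume that (ii), (iii) and (iv) fail, and prove (i).

\medskip\noindent
\emph{Case 1: $P$ divides $|\bar G|$.}
Exactly one factor $M/K$ in a chief series of $\bar G$ has order divisible by $P$. The composition factors of $\bar G$ are composition factors of $A$. Since (ii) and (iii) fail, we have $|M/K|=P$ and $P\nmid|K|$. Let $\bar R$ be a subgroup of order $P$ in $M$. Since (iv) fails, Lemma~\ref{lem:coprime} shows that $\bar R$ centralizes $K$. Thus $M=K\times\bar R$, and $\bar R$ is a normal Sylow subgroup of $\bar G$. By the Schur--Zassenhaus theorem it has a complement $H/Z$.

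Let $R$ be the preimage of $\bar R$ in $G$. It is abelian, because $R/Z$ is cyclic. So the group $Q=G/R$, whose order is prime to $P$, acts on $R$. Put $W=[R,G]$. This is a normal subgroup of $G$ contained in $R$, and it is nontrivial since $R\ne Z$. For $r\in R$ and $g\in G$ we have $[r,g]^P=[r^P,g]=1$, so $W$ has exponent $P$.

The endomorphism $r\mapsto\prod_{q\in Q}r^q$ of $R$ is trivial on $W$, and is the $|Q|$-th power map on $Z$. Hence $W\cap Z=1$. It follows that $|W|=P$ and $R=W\times Z$. Then $G=RH=WH$, and $W\cap H=W\cap Z=1$ because $R\cap H=Z$. Thus $P$ is split.

\medskip\noindent
\emph{Case 2: $P$ does not divide $N=|\bar G|$.}
Let $\alpha\in A$ have order $P$. Since (iv) fails, $\alpha$ acts trivially on $\bar G$ by Lemma~\ref{lem:coprime}. Hence $\lambda(g)=g^{-1}\alpha(g)$ defines a homomorphism $\lambda:G\to Z$ which commutes with $\alpha$. Its image $W$ is nontrivial and $\alpha$-invariant, and
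\[
 \prod_{j=0}^{P-1}\alpha^j(\lambda(g))=g^{-1}\alpha^P(g)=1.
\]
Therefore $W$ is a module over $\Z[\zeta]$, where the primitive $P$-th root of unity $\zeta$ acts as $\alpha$. On $W$, the map $\lambda$ is multiplication by $\zeta-1$.

We claim that $W$ has finite exponent. For $\beta\in\Z[\zeta]$, the map $\theta_\beta(g)=g\cdot(\beta\lambda(g))$ is an endomorphism of $G$, and
\[
 \theta_\beta\circ\theta_\gamma=\theta_{\beta+\gamma+(\zeta-1)\beta\gamma}.
\]
Thus $1+(\zeta-1)\beta\mapsto\theta_\beta$ is a homomorphism from the group of units congruent to $1$ modulo $\zeta-1$ into $A$. This group of units has finite index in $\Z[\zeta]^*$, so it is infinite for $P\ge5$. The kernel is therefore nontrivial, and some $\beta\ne0$ annihilates $W$. The norm of $\beta$ is a nonzero integer annihilating $W$, which proves the claim.

Suppose that the $\ell$-primary component $W_\ell$ is nontrivial for some $\ell\ne P$, and let $\pi:W\to W_\ell$ be the projection. As $\zeta-1$ divides $P$, it acts invertibly on $W_\ell$. The homomorphism $(\zeta-1)^{-1}\pi\lambda$ is the identity on $W_\ell$, so $W_\ell$ is a direct factor of $G$ by (F4).

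Let $\ell^a$ be the exponent of $W_\ell$, and let $i$ be the multiplicative order of $\ell$ modulo $P$. The irreducible factors of the $P$-th cyclotomic polynomial over $\F_\ell$ have degree $i$. Hence the nonzero $\Z[\zeta]/(\ell)$-module $\ell^{a-1}W_\ell$ has dimension at least $i$ over $\F_\ell$. By (F2), $W_\ell$ has a direct factor $(C_{\ell^a})^i$, and so does $G$. In particular $\ell$ is split, and $\ell\mid b$ by Lemma~\ref{lem:split}.

If $i=1$, this gives (iv). If $i\ge2$, then $A$ contains $\GL_i(\Z/\ell^a\Z)$, and so has $\PSL_i(\ell)$ as a section. The order of this section is divisible by $P$, since $P\mid\ell^i-1$ and $P\nmid\ell-1$. As $P\ge5$, the section is neither $\PSL_2(2)$ nor $\PSL_2(3)$, so it is a non-abelian simple group. It is then a section of a non-abelian composition factor of $A$, which gives (ii). Both conclusions contradict our assumption.

Hence $W$ is a $P$-group, and $Z$ contains an element of order $P$. By (F3), there is a projection $\pi$ from $Z$ onto a nontrivial direct summand $C$ which is a cyclic or quasicyclic $P$-group. By (F1), $g\mapsto\pi(g^N)$ is a homomorphism $G\to C$. It restricts to an automorphism of $C$, since $P\nmid N$. By (F4), $C$ is a direct factor of $G$. A quasicyclic group has infinitely many automorphisms, so $C$ is cyclic and $P$ is split.
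\end{proof}

\section{Ford's theorems and some counting results}\label{sec:counting}

Let $\log_k$ denote the $k$-fold iterated logarithm. We write $\lg$ for the logarithm to base $2$.

\begin{theorem}[{Ford~\cite[Theorems 1, 2 and 14]{Ford}}]\label{thm:ford}
\textup{(i)} With $C=0.8178\ldots$ and $D=2.1769\ldots$,
\[
 \cV(X)=\frac X{\log X}\exp\bigl\{C(\log_3X-\log_4X)^2+D\log_3X-(D+\tfrac12-2C)\log_4X+O(1)\bigr\}.
\]
\textup{(ii)} Let $f:\N\to\N$ be multiplicative. Suppose that $\{f(p)-p:p\text{ prime}\}$ is a finite set not containing $0$, and that $\sum_hh^\delta/f(h)$, taken over powerful $h$, converges for some $\delta>0$. If some integer has exactly $k\ge1$ preimages under $f$, then for all large $X$ a positive proportion of the values of $f$ up to $X$ have exactly $k$ preimages.
\end{theorem}

Here an integer is \emph{powerful} if it is divisible by the square of each of its prime divisors. Apart from the error term, the exponent in (i) is eventually increasing. Hence, for large $X$,
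\begin{equation}\label{eq:regular}
 \cV(X/b)\ll\cV(X)/b\qquad(1\le b\le\sqrt X).
\end{equation}

Let $\cT$ be the set of integers $m\varphi(m)|S_1|\cdots|S_j|$, where $m\ge1$, $j\ge0$ and the $S_i$ are non-abelian finite simple groups. Let $\cS$ be the set of products $twu$, where $t\in\cT$, every prime divisor of $w$ divides $6t$, and $u$ is powerful.

\begin{lemma}\label{lem:cores}
The sum $\sum_{\sigma\in\cS}\sigma^{-s}$ converges for every $s>1/2$.
\end{lemma}

\begin{proof}
Choose $s'$ with $1/2<s'<s$. Since $\varphi(m)\ge m^{1-o(1)}$, Lemma~\ref{lem:simple} gives
\[
 \sum_{t\in\cT}t^{-s'}\le\sum_{m\ge1}(m\varphi(m))^{-s'}\prod_S\bigl(1-|S|^{-s'}\bigr)^{-1}<\infty.
\]
For fixed $t$, the sum of $w^{-s}$ is
\[
 \prod_{p\mid6t}(1-p^{-s})^{-1}\le4^{\omega(6t)}\ll t^{s-s'},
\]
where $\omega$ counts distinct prime divisors. Finally, the sum of $u^{-s}$ over powerful $u$ converges.
\end{proof}

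For $\sigma\in\N$, put
\[
 \Pi(\sigma)=\prod_{\ell^v\|\sigma}\ell(\ell-1)(\ell^2-1)\cdots(\ell^v-1).
\]
Let $\cP(\sigma)$ be the smallest set of primes which contains the prime divisors of $\Pi(\sigma)$ and which, with each prime $\ell$, contains the prime divisors of $\ell-1$.

\begin{lemma}\label{lem:pratt}
We have $|\cP(\sigma)|\le1+2(\lg\sigma)^2$.
\end{lemma}

\begin{proof}
Let $\tau(\ell)$ count the odd primes reached from $\ell$, including $\ell$ itself, by repeatedly passing from a prime $p$ to a prime divisor of $p-1$. As in~\cite{Pratt}, we have $\tau(\ell)\le\lg\ell$. Indeed, $\tau(2)=0$, and for odd $\ell$ induction gives
\[
 \tau(\ell)\le1+\sum_{p\mid\ell-1,\ p\text{ odd}}\lg p\le1+\lg\frac{\ell-1}2\le\lg\ell.
\]
Hence $|\cP(\sigma)|\le1+\lg\Pi(\sigma)$. Since every exponent $v$ in $\sigma$ is at most $\lg\sigma$,
\[
 \lg\Pi(\sigma)\le\sum_{\ell^v\|\sigma}\Bigl(1+\frac{v(v+1)}2\Bigr)\lg\ell\le2\sum_{\ell^v\|\sigma}v^2\lg\ell\le2(\lg\sigma)^2.\qedhere
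\]
\end{proof}

\begin{lemma}\label{lem:rankin}
Let $\c P$ be a set of $K$ primes, and let $1/2<s<1$. At most
\[
 y^s\exp\bigl(2K^{1-s}/(1-s)\bigr)
\]
positive integers up to $y$ have all their prime divisors in $\cP$.
\end{lemma}

\begin{proof}
Each such integer $n$ satisfies $1\le(y/n)^s$, so their number is at most $y^s\prod_{p\in\cP}(1-p^{-s})^{-1}$. Now use $-\log(1-z)\le2z$ for $0\le z\le2^{-1/2}$, together with
\[
 \sum_{p\in\cP}p^{-s}\le\sum_{j\le K}j^{-s}\le\frac{K^{1-s}}{1-s}.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

We first connect Proposition~\ref{prop:primes} with the sets of Section~\ref{sec:counting}. We then count reduced groups, and finally restore the cyclic factors.

\subsection{A divisor that controls all the primes}

\begin{proposition}\label{prop:core}
Every $b\in\cB$ has a divisor $\sigma\in\cS$ such that all prime divisors of $b/\sigma$ lie in $\cP(\sigma)$.
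\end{proposition}

\begin{proof}
Let $G$ be reduced with $|\Aut G|=b$, and write $\Sigma=\Sigma(G)$. Let $m$ be the product of those split primes which divide neither $\Sigma$ nor $\ell-1$ for any split prime $\ell$. Then $m$ is coprime to $\varphi(m)\Sigma$. By Lemma~\ref{lem:split}, both of these numbers divide $b$. Hence $t=m\varphi(m)\Sigma$ divides $b$, and $t\in\cT$.

Let $\sigma$ be the product of the prime powers $p^v\|b$ for which $p\mid6t$ or $v\ge2$. Then $t\mid\sigma$ and $\sigma\in\cS$.

We show by downward induction that every prime divisor $P$ of $b$ lies in $\cP(\sigma)$. This is clear if $P\mid\sigma$. Otherwise $P\ge5$, $P^2\nmid b$ and $P\nmid m\Sigma$. So alternative (i) or (iv) of Proposition~\ref{prop:primes} holds. If $P$ is split, then the definition of $m$ shows that $P\mid\ell-1$ for a split prime $\ell$, and $\ell\mid b$ by Lemma~\ref{lem:split}. Thus (iv) holds in either case: $P\mid\ell^i-1$ with $\ell^i\mid b$.

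If $i\ge2$, then $\ell^i\mid\sigma$, and so $P\mid\Pi(\sigma)$. If $i=1$, then $\ell$ is a prime divisor of $b$ larger than $P$. By induction $\ell\in\cP(\sigma)$, and hence $P\in\cP(\sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $s$ with $1/2<s<1$. For $\sigma\le X$, Lemma~\ref{lem:pratt} gives $|\cP(\sigma)|\ll(\log X)^2$. By Proposition~\ref{prop:core} and Lemma~\ref{lem:rankin},
\[
 \cB(X)\le\sum_{\sigma\in\cS,\ \sigma\le X}\Bigl(\frac X\sigma\Bigr)^s\exp\bigl(O_s((\log X)^{2-2s})\bigr).
\]
Since $2-2s<1$, the exponential factor is $X^{o(1)}$. Lemma~\ref{lem:cores} therefore gives $\cB(X)\le X^{s+o(1)}$. As $s>1/2$ is arbitrary, $\cB(X)\le X^{1/2+o(1)}$.

For an odd prime $p$, the affine group $C_p\rtimes\Aut C_p$ is complete, of order $p(p-1)$. These groups supply $\gg\sqrt X/\log X$ distinct orders up to $X$. A finite complete group is isomorphic to its automorphism group and has trivial centre. A group with trivial centre has no direct factor of prime order, and is therefore reduced if its automorphism group is finite. So each of the four sets in the theorem contains the numbers $p(p-1)$ and is contained in $\cB$. \hfill$\square$

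\subsection{Proof of Theorem~\ref{thm:all}}

By Theorem~\ref{thm:main}, $\cB(y)\ll y^{2/3}$. Partial summation gives
\[
 \sum_{b\in\cB,\ b>y}\frac1b\ll y^{-1/3}\qquad(y\ge1).
\]
By Proposition~\ref{prop:normal} and~\eqref{eq:regular},
\[
 \cA(X)\le\sum_{b\in\cB}\cV(X/b)
 \ll\cV(X)\sum_{\substack{b\in\cB\\ b\le\sqrt X}}\frac1b+X\sum_{\substack{b\in\cB\\ b>\sqrt X}}\frac1b
 \ll\cV(X)+X^{5/6}\ll\cV(X).
\]
This proves the upper bound.

Since $\cV\subseteq\cA_{\rm fin}$, it remains to find $\gg\cV(X)$ elements of $\cA_{\rm fin}\setminus\cV$ up to $X$. There is a nontrivial finite $3$-group $T$ whose automorphism group is a $3$-group; see~\cite{HL} or~\cite{HeM}. Put $b=|\Aut T|$, an odd number greater than $1$. Define a multiplicative function $f$ by
\[
 f(2)=b,\qquad f(2^{2j+2})=f(2^{2j+3})=2^j\quad(j\ge0),
\]
\[
 f(3^{2d-1})=f(3^{2d})=\varphi(3^d)\quad(d\ge1),\qquad
 f(p^a)=\varphi(p^a)\quad(p\ge5).
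\]
We have $f(p)-p\in\{b-2,-1\}$ for every prime $p$, and the series in Theorem~\ref{thm:ford}(ii) converges for $\delta=1/4$.

Every totient has the form $2^j\varphi(3^d)\varphi(n')$ with $j,d\ge0$ and $\gcd(n',6)=1$. It therefore has at least two preimages under $f$, namely $2^{2j+2}3^{2d}n'$ and $2^{2j+3}3^{2d}n'$. In particular, $f$ has at least $\cV(X)$ values up to $X$. On the other hand, $f(p^a)$ is even for all odd $p$, so the only preimage of $b$ is $2$. By Theorem~\ref{thm:ford}(ii), there are $\gg\cV(X)$ values up to $X$ with exactly one preimage. None of them is a totient.

Let $n$ be the unique preimage of such a value. The repetitions in the definition of $f$ show that $3\nmid n$ and $4\nmid n$. Also, $n$ is not odd, since then $f(4n)=f(n)$. Hence $n=2n'$ with $\gcd(n',6)=1$, and
\[
 f(n)=b\,\varphi(n')=|\Aut(T\times C_{n'})|\in\cA_{\rm fin}.
\]
This proves the lower bound. \hfill$\square$

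\section{Conclusions}\label{sec:conclusions}

Cyclic direct factors of prime order are responsible for almost all automorphism numbers. Without them, only $X^{1/2+o(1)}$ values up to $X$ remain, even when infinite groups are admitted, and the complete groups $C_p\rtimes\Aut C_p$ already attain this exponent. With them, the count has the order of magnitude given by Ford's formula, although a positive proportion of the values are not totients.

Three questions are not answered here. We have not determined whether $\cA(X)/\cV(X)$ tends to a limit. We do not know whether infinite groups contribute a positive proportion of values that no finite group attains. Finally, the exponent $1/2$ in Corollary~\ref{cor:density} is only an upper bound, and the true growth of the odd automorphism numbers remains open.

\begin{thebibliography}{99}

\bibitem{Alperin} J.~L. Alperin, Groups with finitely many automorphisms, \emph{Pacific J. Math.} 12 (1962), 1--5.

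\bibitem{BW} J.~N. Bray and R.~A. Wilson, On the orders of automorphism groups of finite groups, \emph{Bull. London Math. Soc.} 37 (2005), 381--385.

\bibitem{Erdos} P. Erd\H os, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function, \emph{Quart. J. Math. Oxford} 6 (1935), 205--213.

\bibitem{FM} D. Flannery and D. MacHale, Some finite groups which are rarely automorphism groups I, \emph{Proc. Roy. Irish Acad. Sect. A} 81 (1981), 209--215.

\bibitem{Ford} K. Ford, The distribution of totients, \emph{Ramanujan J.} 2 (1998), 67--151; revised version, arXiv:1104.3264. We follow the numbering of the revised version.

\bibitem{Fuchs} L. Fuchs, \emph{Infinite Abelian Groups, Vol.~I}, Academic Press, 1970.

\bibitem{HH} J.~T. Hallett and K.~A. Hirsch, Torsion-free groups having finite automorphism groups I, \emph{J. Algebra} 2 (1965), 287--298.

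\bibitem{HM} P. Hegarty and D. MacHale, Minimal odd order automorphism groups, \emph{J. Group Theory} 13 (2010), 243--256.

\bibitem{HL} H. Heineken and H. Liebeck, The occurrence of finite groups in the automorphism group of nilpotent groups of class 2, \emph{Arch. Math.} 25 (1974), 8--16.

\bibitem{HeM} G.~T. Helleloid and U. Martin, The automorphism group of a finite $p$-group is almost always a $p$-group, \emph{J. Algebra} 312 (2007), 294--329.

\bibitem{HA} I.~N. Herstein and J.~E. Adney, A note on the automorphism group of a finite group, \emph{Amer. Math. Monthly} 59 (1952), 309--310.

\bibitem{LN} W. Ledermann and B.~H. Neumann, On the order of the automorphism group of a finite group I, \emph{Proc. Roy. Soc. London Ser. A} 233 (1956), 494--506.

\bibitem{MS} D. MacHale and R. Sheehy, Finite groups with few automorphisms, \emph{Math. Proc. R. Ir. Acad.} 104A (2004), 231--238.

\bibitem{Pillai} S.~S. Pillai, On some functions connected with $\varphi(n)$, \emph{Bull. Amer. Math. Soc.} 35 (1929), 832--836.

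\bibitem{Pratt} V.~R. Pratt, Every prime has a succinct certificate, \emph{SIAM J. Comput.} 4 (1975), 214--220.

\bibitem{Robinson} D.~J.~S. Robinson, A contribution to the theory of groups with finitely many automorphisms, \emph{Proc. London Math. Soc.} (3) 35 (1977), 34--54.

\bibitem{Course} D.~J.~S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{Sambale} B. Sambale, On a theorem of Ledermann and Neumann, arXiv:1909.13220.

\end{thebibliography}

\end{document}
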